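\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[text={165mm,245mm},centering]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\oc{\mathscr{O}}\def\jc{\mathscr{J}}\def\fc{\mathscr{F}}\def\gc{\mathscr{G}}\def\nc{\mathscr{N}}
\def\cb{\mathbb{C}}\def\qb{\mathbb{Q}}\def\rb{\mathbb{R}}\def\nb{\mathbb{N}}\def\pb{\mathbb{P}}
\def\mf{\mathfrak{m}}\def\af{\mathfrak{a}}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\lct}{lct}\DeclareMathOperator{\Val}{Val}\DeclareMathOperator{\DR}{DR}
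\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Tr}{Tr}

\title[Interpolation for direct images]{Effective Interpolation at General Points for Direct Images of Pluricanonical Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the generic generation theorems for direct images of log pluricanonical bundles from one point to any number of points, and from values to jets. For a log canonical pair over an $n$-dimensional base with a nef and big line bundle $L$, the twist by $L^l$ of the $k$-th direct image is generated simultaneously at $r$ general points as soon as $l>k(n+1)-1+(n!(r-1)/L^n)^{1/n}$. For $r=1$ this is the Popa-Schnell bound. The term depending on $r$ is asymptotically optimal for every base, and the underlying volume criterion is exactly optimal for all $n$ and $r$.
\end{abstract}

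\maketitle
\tableofcontents

\section{\sc Introduction}

This paper is concerned with the generic form of the following relative version of Fujita's conjecture \cite{PS14}.

\begin{conjecture}[Popa-Schnell]\label{PS}
If $f:X\to Y$ is a morphism of smooth complex projective varieties, $\dim Y=n$ and $L$ is ample on $Y$, then $f_*\omega_X^{\otimes k}\otimes L^l$ is globally generated whenever $k\geq1$ and $l\geq k(n+1)$.
\end{conjecture}

Popa and Schnell treated the case where $L$ is also globally generated, and Dutta \cite{Dut17} obtained the first bounds at a general point without that assumption. Deng \cite[Theorem A]{Den21} proved generation at a regular value $y$ for $l\geq k(\lfloor n/\epsilon(L,y)\rfloor+1)$, where $\epsilon(L,y)$ is the Seshadri constant. His uniform bounds and their later refinements are as follows.

\begin{thm}[Deng, Iwai, Dutta-Murayama]\label{known}
Let $f:X\to Y$ be a fibration of projective varieties with $\dim Y=n$, and let $(X,\Delta)$ be a pair with $k(K_X+\Delta)$ Cartier. Then $f_*\oc_X(k(K_X+\Delta))\otimes L^l$ is generated at a general point in each of these cases:
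\begin{enumerate}[(a)]
\item $Y$ is smooth, $L$ is ample, $l\geq k(n+1)+n^2-n$, and the pair is klt \cite{Den21} or lc \cite{DM19};
\item $Y$ is smooth, $L$ is ample, the pair is klt and $l\geq k(n+1)+\frac{n^2-n}{2}$ \cite{Iwa20};
\item $L$ is nef and big, the pair is lc and $l\geq k(n^2+1)$ \cite{DM19}.
\end{enumerate}
\end{thm}

When $K_Y$ is pseudo-effective, \cite{Den21} and \cite{Iwa20} also give quadratic bounds independent of $k$. In the absolute case, Han \cite{Han26} recently found a linear bound for Fujita's freeness conjecture, and the conjecture itself is proved in the preprint \cite{OAI26}.

\medskip

All these statements concern one point at a time. We ask how many points can be handled at once. A coherent sheaf $\fc$ on $Y$ \emph{generates $s$-jets at $r$ general points} if
$$
H^0(Y,\fc)\longrightarrow\bigoplus_{i=1}^r\fc/\mf_{y_i}^{s+1}\fc
$$
is surjective for all $(y_1,\dots,y_r)$ in a dense Zariski open subset of $Y^r$. Unless $s=0$ and $\fc$ has rank one, this does not follow from a lower bound for $h^0(Y,\fc)$.

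We replace $n/\epsilon(L,y)$ by the quantity that underlies the method of Angehrn and Siu \cite{AS95}. For a nef and big $\qb$-divisor $L$ on a smooth projective variety $Y$, let $c(L,y)$ be the infimum of the rational numbers $t>0$ for which there is an effective $D\sim_\qb tL$ such that $(Y,D)$ is lc at $y$ and has $\{y\}$ as an lc center. Let $c(L)$ be its value at a very general point.

\begin{thmx}\label{A}
Let $(X,\Delta)$ be a projective lc pair and $k\geq1$ an integer such that $k(K_X+\Delta)$ is Cartier. Let $f:X\to Y$ be a surjective morphism onto a smooth projective variety of dimension $n$. Let $A$ be a Cartier divisor and $L$ a nef and big $\qb$-divisor on $Y$. If $r\geq1$ and $s\geq0$ are integers with
\begin{equation}\label{star}
\frac{\vol\big(A-(s+1)c(L)L\big)}{n!}>(r-1)\binom{n+s}{n},
\end{equation}
then $f_*\oc_X\big(k(K_{X/Y}+\Delta)\big)\otimes\oc_Y(K_Y+A)$ generates $s$-jets at $r$ general points.
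\end{thmx}

Condition \eqref{star} involves neither $f$, nor $\Delta$, nor $k$. For $s=0$ it is optimal for all $n$ and $r$: on $(\pb^1)^n$ it gives exactly as many points as there are sections (Example \ref{cube}).

If $L$ is ample then $c(L,y)\leq n/\epsilon(L,y)$, so the theorem of Ein, K\"uchle and Lazarsfeld \cite{EKL95} gives $c(L)\leq n^2$. The Ein-Lazarsfeld conjecture, that $\epsilon(L,y)\geq1$ at a very general point, would give $c(L)\leq n$. We prove this consequence unconditionally, by adapting the minimization method of \cite{OAI26}.

\begin{thmx}\label{B}
Every nef and big Cartier divisor $L$ on a smooth projective variety of dimension $n$ satisfies $c(L)\leq n$.
\end{thmx}

Together the two theorems give explicit bounds.

\begin{thmx}\label{C}
Let $(X,\Delta)$ and $k$ be as in Theorem \ref{A}. Let $f:X\to Y$ be a surjective morphism onto a possibly singular projective variety of dimension $n$, and let $L$ be a nef and big line bundle on $Y$. For $r\geq1$ and $s\geq0$ put
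$$
\vartheta=\left(\frac{n!\,(r-1)\binom{n+s}{n}}{(L^n)}\right)^{1/n}.
$$
Then $f_*\oc_X\big(k(K_X+\Delta)\big)\otimes L^l$ generates $s$-jets at $r$ general points
\begin{enumerate}[(a)]
\item for every integer $l>k(n+1)-1+ns+\vartheta$;
\item for every integer $l>n+ns+\vartheta$, if a resolution of $Y$ has pseudo-effective canonical class.
\end{enumerate}
\end{thmx}

For $r=1$ and $s=0$, all the bounds of Theorem \ref{known} become $k(n+1)$, and the bound in the pseudo-effective case becomes $n+1$. The decisive idea for that special case comes from \cite{OAI26}. The main point of Theorem \ref{C} is its dependence on $r$, for sheaves of arbitrary rank.

This dependence cannot be reached with Seshadri constants. The multi-point criterion, used for adjoint line bundles by K\"uchle \cite{Kuc96}, requires $l\,\epsilon(L;y_1,\dots,y_r)>n+s$, and one always has $\epsilon(L;y_1,\dots,y_r)^n\leq(L^n)/r$. For $s=0$ it therefore gives fewer than $(L^n)l^n/n^n$ points, even when the Seshadri constants are maximal. Theorem \ref{C} gives asymptotically $(L^n)l^n/n!$ points, which is all that Riemann-Roch allows. It can be compared with the asymptotic interpolation theorem of Alexander and Hirschowitz \cite{AH00}, which gives maximal rank for line bundles, but only beyond an unspecified degree.

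We do not obtain the best additive constant in Theorem \ref{C}. For $s=0$, the bound in (a) exceeds the one forced by $\pb^n$ by at most $(n-1)/2$, for all $r$ and $k$; see Section \ref{optimal}.

\medskip

As an application we get an effective form, over a minimal base, of Kawamata's product inequality for volumes \cite[Appendix]{Zha07}.

\begin{corx}\label{D}
In the setting of Theorem \ref{A}, suppose that $K_Y$ is nef and big and that $k\geq n+2$. If $F$ is a general fiber of $f$, then
$$
h^0\big(X,k(K_X+\Delta)\big)\geq h^0\big(F,k(K_F+\Delta|_F)\big)\cdot\left\lceil\frac{(k-n-1)^n(K_Y^n)}{n!}\right\rceil .
$$
\end{corx}

Theorem \ref{B} is proved in Section \ref{threshold}. In Section \ref{frobenius} we reduce modulo $p$ and interpolate on the Frobenius neighborhoods of the points, in the spirit of the Frobenius-Seshadri constants of Musta\c{t}\u{a}-Schwede \cite{MS14} and Murayama \cite{Mur18}. The $q$-th Frobenius neighborhood of a point has length $q^n$, whereas multiplicity $nq$ imposes about $n^nq^n/n!$ conditions, and this accounts for the gain. In Section \ref{direct} we pass to direct images by means of Arapura's proof of Kodaira-Saito vanishing \cite{Ara19}.

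\section{\sc Preliminary Material}

\subsection{Conventions}
Varieties are irreducible, and complex unless we say otherwise. We assume $n\geq1$. The boundary of a pair is an effective $\qb$-divisor. For volumes, Fujita approximation and multiplier ideals we refer to \cite{Laz04}. A divisor on a variety over $Y$ is \emph{horizontal} if all its components dominate $Y$.

If $\fc$ generates $s$-jets at $r$ general points, then so does its direct image under a birational morphism, and so does the target of any generically surjective map $\fc\to\fc'$.

Let $Y$ be smooth and projective. Fix a countable algebraically closed field $k_0\subset\cb$ over which $Y$ and the given divisors are defined. We call $y\in Y$ \emph{generic} if it lies on no proper subvariety defined over $k_0$. Any two generic points are conjugate under ${\rm Aut}(\cb/k_0)$. Hence $c(L,y)$ has the same value $c(L)$ at all of them. If a subvariety contains one generic point, then its very general point is generic.

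Pulling back divisors shows that $c(\nu^*L)\leq c(L)$ for a birational morphism $\nu$. Suppose that $L$ is ample and $t>n/\epsilon(L,y)$ is rational. On the blow-up $\pi$ of $y$, with exceptional divisor $E$, the class $t\pi^*L-nE$ is ample. The image in $Y$ of a general effective $\qb$-divisor in this class is lc and has $E$ as an lc place. So $c(L,y)\leq n/\epsilon(L,y)$.

\subsection{Valuations}
Let $\Val_y$ be the set of quasi-monomial valuations of $\cb(Y)$ whose closed center on $Y$ contains $y$. We include the trivial valuation, whose center is $Y$. We write $\ld(v)$ for the log discrepancy; see \cite{JM12}. An effective $\rb$-divisor $D$ is lc at $y$ if and only if $v(D)\leq\ld(v)$ for all $v\in\Val_y$.

Let $\pi:Y'\to Y$ be a log resolution of divisors $D_1,\dots,D_N$, with snc divisor $\sum E_j$. The valuations in $\Val_y$ that are monomial with respect to $\sum E_j$ form finitely many cones, on which $\ld(v)$ and the $v(D_i)$ are linear in the weights. By retraction, any $v\in\Val_y$ can be replaced by a valuation in one of these cones without changing the $v(D_i)$ and without increasing $\ld(v)$.

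We shall use the summation formula of \cite{Tak06}, in the form given in \cite{JM08}.

\begin{thm}[Takagi, Jow-Miller]\label{sum}
For nonzero ideals $\af_1,\dots,\af_N$ on a smooth variety and $c>0$,
$$
\jc\big((\af_1+\dots+\af_N)^c\big)=\sum_{a_1+\dots+a_N=c,\ a_i\geq0}\jc(\af_1^{a_1}\cdots\af_N^{a_N}).
$$
\end{thm}

\subsection{Reduction to Positive Characteristic}
Given finitely many complex algebraic data, choose a model over a finitely generated ring $R\subset\cb$. A \emph{reduction} is the base change by a homomorphism $R\to\overline{\mathbb F}_p$. A property holds for \emph{almost all} reductions if it holds for all of them after inverting a nonzero element of $R$. We keep the same letters for the reduced objects.

In characteristic $p$, we write ${\rm Fr}$ for the absolute Frobenius and $q$ for a power of $p$. The ideal $I^{[q]}$ is generated by the $q$-th powers of the elements of $I$. If $x_1,\dots,x_n$ are local parameters at a smooth point, with maximal ideal $\mf$, then $\oc/\mf^{[q]}$ has length $q^n$ and its socle is spanned by $(x_1\cdots x_n)^{q-1}$. For $0\neq\af\subset\mf$, let $\nu_\af(q)$ be the largest $j$ with $\af^j\not\subset\mf^{[q]}$.

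\begin{thm}[Hara-Yoshida]\label{HY}
Let $0\neq\af\subset\mf_y$ be an ideal at a point $y$ of a smooth complex variety, and let $\delta>0$. For almost all reductions and every $q$, one has $\nu_\af(q)\leq q\lct_y(\af)$. If $\af$ is principal, one also has $\nu_\af(q)+1\geq(1-\delta)q\lct_y(\af)$.
\end{thm}

Indeed, by \cite[Theorem 6.8]{HY03} the $F$-pure threshold of almost all reductions lies between $(1-\delta)\lct_y(\af)$ and $\lct_y(\af)$. This threshold is at least $\nu_\af(q)/q$, and for a principal ideal it is at most $(\nu_\af(q)+1)/q$; see \cite{MTW05}.

We also use Fujita's vanishing theorem, which is valid in every characteristic \cite{Fjt83}. Given a coherent sheaf $\gc$ on a projective variety, there is an ample divisor $H$ such that $H^i(\gc(G))=0$ for $i>0$ whenever $G$ is Cartier and $G-H$ is nef. By Castelnuovo-Mumford regularity, $H$ can be chosen so that these $\gc(G)$ are also globally generated.

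\subsection{Hodge Bundles and Higgs Bundles}
Let $\Sigma$ be an snc divisor on a smooth projective $n$-fold $Y$. For a vector bundle $E$ with a logarithmic Higgs field, or an integrable logarithmic connection, $\DR(E)$ is the complex $E\otimes\Omega_Y^\bullet(\log\Sigma)$ in degrees $0,\dots,n$. We say that a logarithmic Higgs bundle is \emph{of Hodge type} if it is locally free, graded with Higgs field of degree $-1$, slope semistable, and has vanishing rational (or $\ell$-adic) Chern classes.

\begin{thm}[Fujino, Fujino-Fujisawa, Simpson]\label{hodge}
Let $f:X\to Y$ be a surjective morphism of smooth projective varieties, of relative dimension $d$. Let $S$ be an snc divisor on $X$ whose strata dominate $Y$. Assume that $X$ and all these strata are smooth over $Y\setminus\Sigma$, and that the local system $H^d(X_y\setminus S_y,\cb)$ has unipotent monodromy around $\Sigma$. Then there is a Higgs bundle $E=\bigoplus_{b\leq d}E^b$ of Hodge type on $(Y,\Sigma)$ with $E^d\simeq f_*\omega_{X/Y}(S)$.
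\end{thm}

Here $E$ is the graded bundle, for the Hodge filtration, of the canonical extension of the variation of mixed Hodge structure. The identification of $E^d$ is in \cite[Theorem 3.1]{Fuj04} and \cite[Theorem 5.1]{FF14}. For the semistability and the Chern classes, including the mixed case, see \cite[\S1]{Ara19}.

\begin{thm}[Ogus-Vologodsky, Schepler, Lan-Sheng-Zuo, Langer]\label{flow}
Let $(Y,\Sigma)$ be defined over $\overline{\mathbb F}_p$ and liftable modulo $p^2$. Let $E_0$ be a Higgs bundle of Hodge type with ${\rm rk}\,E_0+n<p$. Then there are Higgs bundles $E_1,E_2,\dots$ of Hodge type, falling into finitely many isomorphism classes, and vector bundles $V_0,V_1,\dots$ with integrable logarithmic connections with nilpotent residues, such that:
\begin{enumerate}[(i)]
\item ${\rm Fr}_*\DR(V_j)\simeq\DR(E_j)$ in the derived category of $\oc_Y$-modules;
\item $E_{j+1}$ is the graded Higgs bundle of a Griffiths transverse filtration of $V_j$.
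\end{enumerate}
\end{thm}

These statements are collected in \cite[Theorems 5--8]{Ara19}. The local freeness of the $E_j$ is \cite[Theorem 2.2]{Lan19}.

Finally we recall weak positivity for lc pairs \cite[Theorem 1.1]{Fuj17}; see also \cite[Theorem D]{DM19}.

\begin{thm}[Campana, Fujino]\label{wp}
In the setting of Theorem \ref{A}, put $\mathscr W=f_*\oc_X(k(K_{X/Y}+\Delta))$. For every ample Cartier divisor $H$ and every $a\geq1$, there is $b\geq1$ such that $({\rm Sym}^{ab}\mathscr W)^{\vee\vee}\otimes\oc_Y(bH)$ is generically globally generated.
\end{thm}

\section{\sc On a Substitute for the Seshadri Constant}\label{threshold}

In this section we prove Theorem \ref{B}. The strategy is taken from \cite{OAI26}: one minimizes an exponential sum over bases and valuations, and one excludes centers of positive dimension by a tangential variation and the Brunn-Minkowski inequality. We need a divisor that is lc at $y$ and has degree close to $n$, so we give a complete argument. Log canonicity comes from the next lemma. The summation formula was used to similar effect by Xu and Zhuang \cite{XZ21}.

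\begin{lem}\label{gibbs}
Let $W$ be the space of sections of a globally generated line bundle on a smooth projective variety $Y$. Let $y\in Y$ and $\kappa\in\qb_{>0}$. For a basis $\sigma=(\sigma_1,\dots,\sigma_N)$ of $W$ and $v\in\Val_y$, put
$$
\Psi(\sigma,v)=\log\sum_ie^{-v(\sigma_i)}+\kappa\ld(v).
$$
\begin{enumerate}[(a)]
\item $\Psi$ attains its minimum.
\item If $(\sigma,v)$ is a minimizer and $p_i=e^{-v(\sigma_i)}/\sum_je^{-v(\sigma_j)}$, then $D=\kappa^{-1}\sum p_i\dv(\sigma_i)$ is lc at $y$ and $v(D)=\ld(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $D_i=\dv(\sigma_i)$. Since $W$ has no base point, $\min_iv(\sigma_i)=0$ for every $v$.

(a) For fixed $\sigma$, we may restrict $v$ to the cones given by a log resolution of $\sum D_i$ and $\mf_y$. There $\Psi$ is continuous and at least $\kappa\ld(v)$, so it has a minimum. This minimum depends only on the discrepancies, the multiplicities and the incidence relations of the divisors on the resolution. By generic smoothness and noetherian induction on the variety of bases, the resolutions can be chosen so that only finitely many such data occur.

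(b) Fix $\sigma$. Let $P$ be the compact convex set of all $p\in\rb_{\geq0}^N$ such that $\sum p_i=1$ and $\kappa^{-1}\sum p_iD_i$ is lc at $y$. For $\ell\in\rb^N$ put
$$
h(\ell)=\inf_{v\in\Val_y}\Big(\kappa\ld(v)+\max_i\big(\ell_i-v(\sigma_i)\big)\Big).
$$
We claim that $P\neq\emptyset$ and
\begin{equation}\label{support}
h(\ell)=\max_{p\in P}\,p\cdot\ell .
\end{equation}
The inequality $h(\ell)\geq p\cdot\ell$ holds because $\sum p_iv(\sigma_i)\leq\kappa\ld(v)$ for $p\in P$. The function $h$ is finite, continuous and positively homogeneous, and it commutes with adding a constant to all the $\ell_i$. So for the opposite inequality we may take $\ell=-b$ with $b\in\nb^N$. Put
$$
\beta=-h(-b)=\sup_v\Big(\min_i\big(b_i+v(\sigma_i)\big)-\kappa\ld(v)\Big)\geq0,\qquad e=\lfloor\beta/\kappa\rfloor .
$$

Let $u$ be the coordinate of $\mathbb A^1$, and consider the ideal $\mathfrak b=(\sigma_1u^{b_1},\dots,\sigma_Nu^{b_N})$ near $(y,0)\in Y\times\mathbb A^1$. It becomes locally monomial on $Y'\times\mathbb A^1$, where $Y'$ is a log resolution of $\sum D_i$. Hence $u^e$ lies in $\jc(\mathfrak b^{1/\kappa})$ at $(y,0)$ provided that
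$$
\kappa\big(\ld(v)+(e+1)\tau\big)>\min_i\big(v(\sigma_i)+\tau b_i\big)
$$
for all $v\in\Val_y$ and $\tau\geq0$, not both trivial. For $\tau=0$ the right side is zero. For $\tau>0$ we rescale to $\tau=1$ and use $\kappa(e+1)>\beta$. By Theorem \ref{sum}, we conclude that
$$
u^e\in\sum_{a_1+\dots+a_N=1/\kappa}\jc\Big(Y,\sum a_iD_i\Big)\cdot u^{\lfloor a\cdot b\rfloor}.
$$
Restricting to $\{y\}\times\mathbb A^1$, we find $a$ such that $\sum a_iD_i$ is klt at $y$ and $\lfloor a\cdot b\rfloor\leq e$. Then $p=\kappa a$ lies in $P$, and $p\cdot b<\beta+\kappa$. Applying this to large multiples of $b$ gives $\min_{p\in P}p\cdot b\leq\beta$. This proves \eqref{support}.

Now let $(\sigma,v)$ be a minimizer, and put $\ell^0=(v(\sigma_i))_i$. By the definition of $h$,
$$
\log\sum_ie^{-\ell_i}+h(\ell)\geq\min\Psi\qquad\text{for all }\ell\in\rb^N,
$$
and $h(\ell^0)\leq\kappa\ld(v)$. So $\ell^0$ minimizes the left side, and $h(\ell^0)=\kappa\ld(v)$. The first summand has gradient $-p$ at $\ell^0$, with $p$ as in (b). Hence $p$ is a subgradient of the convex function $h$ at $\ell^0$. By \eqref{support}, this means that $p\in P$ and $p\cdot\ell^0=h(\ell^0)$.
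\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Write $L=H_0+E_0$ with $H_0$ an ample and $E_0$ an effective $\qb$-divisor, and let $y$ be generic. If $V\ni y$ is a subvariety of dimension $d\geq1$, then $L|_V$ is nef and big, so $L^d\cdot V\geq1$. For small rational $\delta>0$, the divisor $L_\delta=(1-\delta)L+\delta H_0=L-\delta E_0$ is ample. It satisfies $L_\delta^d\cdot V\geq(1-\delta)^d$ and $c(L)\leq c(L_\delta)$. After rescaling, it suffices to prove $c(L)\leq n$ for an \emph{ample $\qb$-divisor} $L$ such that $L^{\dim V}\cdot V\geq1$ for all $V\ni y$.

\medskip

\emph{Step 1: the constants.} Choose $a\in\nb$ with $aL$ very ample, an integer $b>a^n$, and a rational $\varepsilon>0$. Put
$$
H=(b+n)aL,\qquad R_j=H^0(Y,jH),\qquad\rho=a(b-a^n),\qquad\gamma=\frac{\rho}{n+1+2\varepsilon}.
$$
Let $V\ni y$ have dimension $d\geq1$. General sections of $aL$ map $V$ birationally onto a hypersurface of degree at least $a^d$ in $\pb^{d+1}$. Therefore
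\begin{equation}\label{hilbert}
{\rm rk}\big(H^0(Y,baL)\to H^0(V,baL|_V)\big)\geq\sum_{i=0}^{a^d-1}\binom{b-i+d}{d}\geq\frac{\rho^d}{d!}.
\end{equation}

\emph{Step 2: the choice of a degree.} For $v\in\Val_y$, let $S_j(v)$ be the minimum of $\sum e^{-v(\sigma_i)}$ over the bases of $R_j$. It is attained by every basis compatible with the filtration defined by $v$. Put
$$
\Phi_j=\min_{v\in\Val_y}\big(\log S_j(v)+\gamma j\ld(v)\big).
$$
The minimum exists by Lemma \ref{gibbs}. By conjugation, it is the same for all generic $y$.

We have $0\leq\Phi_j\leq\log\dim R_j$, so $\Phi_j-(n+\varepsilon)\log j$ tends to $-\infty$. Hence there are arbitrarily large $m$ such that
$$
\Phi_j-(n+\varepsilon)\log j\geq\Phi_m-(n+\varepsilon)\log m\qquad(1\leq j\leq m).
$$
Fix such an $m$, and put $\kappa=\gamma m$ and $\lambda=\frac{m}{n+1+\varepsilon}-1$. We take $m$ so large that
\begin{equation}\label{kappa}
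\kappa<\rho\lambda-\tfrac12 .
\end{equation}
Let $v$ compute $\Phi_m$. For $j\leq m$ we have
$$
\log S_j(v)\geq\Phi_j-\kappa\ld(v)\geq\log S_m(v)+(n+\varepsilon)\log(j/m).
$$
Summing over $j$ gives
\begin{equation}\label{lowerlevels}
\sum_{j=1}^{m-1}S_j(v)\geq\lambda S_m(v).
\end{equation}

\emph{Step 3: the center of $v$ is $\{y\}$.} Suppose that the center $V$ has dimension $d\geq1$. On a smooth model $\pi:Y'\to Y$ with an snc divisor $\sum E_i$ containing the exceptional locus, $v$ is monomial along a component $T$ of $E_1\cap\dots\cap E_e$, with positive weights $w_1,\dots,w_e$. If $v$ is trivial, then $e=0$ and $T=Y'$.

Take a very general point $x\in T$. Then $z=\pi(x)$ is generic in $Y$ and smooth on $V$, the map $T\to V$ is smooth at $x$, and no other $E_i$ contains $x$. Choose local parameters
$$
x_1,\dots,x_{n-d},\ \zeta_1,\dots,\zeta_d
$$
at $x$ such that $E_i=\{x_i=0\}$ for $i\leq e$, and such that the $\zeta_i$ are pull-backs of functions on $Y$ which restrict to local parameters of $V$ at $z$. Put $w_i=0$ for $i>e$.

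Order the monomials $x^u\zeta^\alpha$ first by $w\cdot u$, then by $|\alpha|$, and then lexicographically. This is a well-ordering compatible with multiplication. Using a local frame of $aL$ at $z$, attach to each nonzero section the exponent of the smallest monomial in its Taylor series at $x$. Let $\Gamma_j$ be the set of exponents obtained from $R_j$, and put $\Gamma_j(u)=\{\alpha:(u,\alpha)\in\Gamma_j\}$. Choosing one section for each exponent gives a basis compatible with $v$. Thus
$$
S_j(v)=\sum_ue^{-w\cdot u}\,\#\Gamma_j(u).
$$

Let $v_\delta$ be the monomial valuation with weight $w_i$ on $x_i$ and weight $\delta>0$ on each $\zeta_i$. Its center on $Y$ is $\{z\}$, and $\ld(v_\delta)=\ld(v)+d\delta$. On our basis of $R_m$ it takes the values $w\cdot u+\delta|\alpha|$ when $\delta$ is small. Since $z$ is generic,
$$
\log\sum_{(u,\alpha)\in\Gamma_m}e^{-w\cdot u-\delta|\alpha|}+\kappa\big(\ld(v)+d\delta\big)\geq\Phi_m ,
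$$
with equality at $\delta=0$. Differentiating at $\delta=0$ gives
\begin{equation}\label{upper}
\sum_{(u,\alpha)\in\Gamma_m}|\alpha|\,e^{-w\cdot u}\leq d\kappa\,S_m(v).
\end{equation}

We now bound the same sum from below. If a section does not vanish identically on $V$, its part of weight zero is a nonzero series in $\zeta$ alone. So its exponent has the form $(0,\alpha)$ and depends only on its restriction to $V$. By \eqref{hilbert}, the sections of $baL$ give a set $\Lambda\subset\nb^d$ of at least $\rho^d/d!$ such $\alpha$. As $aL$ is very ample, the sections of $naL$ give every $\alpha\in\{0,1\}^d$. Hence
$$
\Gamma_{j+1}(u)\supset\Gamma_j(u)+\Lambda+\{0,1\}^d .
$$
Fix $u$ and put $g_j=(d!\,\#\Gamma_j(u))^{1/d}$. If $g_j>0$, the Brunn-Minkowski inequality for $\Gamma_j(u)+[0,1]^d$ and $\Lambda+[0,1]^d$ gives $g_{j+1}\geq g_j+\rho$. So in all cases $g_{j+1}^{d+1}-g_j^{d+1}\geq(d+1)\rho g_j^d$. Summing over $j$, we get
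$$
\frac{g_m}{d+1}\,\#\Gamma_m(u)\geq\rho\sum_{j=1}^{m-1}\#\Gamma_j(u).
$$
Among the subsets of $\rb_{\geq0}^d$ of volume $g_m^d/d!$, the mean of the sum of the coordinates is smallest for the standard simplex of side $g_m$, where it equals $dg_m/(d+1)$. Applying this to $\Gamma_m(u)+[0,1]^d$ gives
$$
\sum_{\alpha\in\Gamma_m(u)}\Big(|\alpha|+\frac d2\Big)\geq\frac{dg_m}{d+1}\,\#\Gamma_m(u)\geq d\rho\sum_{j=1}^{m-1}\#\Gamma_j(u).
$$
Multiply by $e^{-w\cdot u}$, sum over $u$, and use \eqref{lowerlevels}. The left side of \eqref{upper} is then at least $d(\rho\lambda-\frac12)S_m(v)$. This contradicts \eqref{kappa}.

\medskip

\emph{Step 4: the divisor.} Choose $\tau\in R_1$ with $\tau(y)\neq0$, so that $v(\tau)=0$. Two filtrations of a vector space admit a common compatible basis. We can therefore find a basis $\sigma_i=\tau^{m-j_i}\sigma_i'$ of $R_m$, with $\sigma_i'\in R_{j_i}$ and $1\leq j_i\leq m$, which is compatible with $v$ and such that the $\sigma_i$ with $j_i\leq j$ form a basis of $\tau^{m-j}R_j$.

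The pair $(\sigma,v)$ is a minimizer in Lemma \ref{gibbs}. With the weights $p_i$ of that lemma, \eqref{lowerlevels} gives
$$
\sum_ip_i(m-j_i)=\sum_{j=1}^{m-1}\ \sum_{j_i\leq j}p_i\geq\sum_{j=1}^{m-1}\frac{S_j(v)}{S_m(v)}\geq\lambda .
$$
Near $y$, the divisor $D'=\kappa^{-1}\sum p_i\dv(\sigma_i')$ agrees with the divisor $D$ of the lemma. So it is lc at $y$ and $v(D')=\ld(v)$. Moreover $D'\sim_\rb tL$ with
$$
t\leq\frac{(m-\lambda)(b+n)a}{\gamma m}=\frac{b+n}{b-a^n}\,(n+1+2\varepsilon)\Big(\frac{n+\varepsilon}{n+1+\varepsilon}+\frac1m\Big).
$$

Take a log resolution of $D'$ on which $v$ is monomial. The divisors on which $v$ has positive weight have log discrepancy zero for $(Y,D')$. By Step 3, a component of their intersection maps onto $\{y\}$, so $\{y\}$ is an lc center. The vanishing of these log discrepancies and log canonicity at $y$ are finitely many rational linear conditions on the coefficients of $D'$. We may therefore make the coefficients rational, at the cost of an arbitrarily small change of $t$. Letting $m\to\infty$, and then $b\to\infty$ and $\varepsilon\to0$, we obtain $c(L)\leq n$.
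\end{proof}

\section{\sc On Frobenius Neighborhoods of General Points}\label{frobenius}

Throughout this section, $Y$ is a smooth complex projective $n$-fold, and $C$ and $M$ are ample $\qb$-divisors with
\begin{equation}\label{CM}
c(C)<1,\qquad\frac{(M^n)}{n!}>(r-1)\binom{n+s}{n}.
\end{equation}
We put $B=(s+1)C+M$.

\begin{prop}\label{Fsep}
For almost all reductions, there are distinct points $y_1,\dots,y_r$ with the following property, where $I=\prod\mf_{y_i}^{s+1}$. For infinitely many $q$, there is an integer $0<m<q$ such that $mB$ is integral and
$$
H^0(Y,mB)\longrightarrow\oc_Y(mB)\otimes\oc_Y/I^{[q]}
$$
is surjective.
\end{prop}

We begin with a lemma which shows that, at general points, it is enough to reach the socle.

\begin{lem}\label{socle}
Let $U$ be a smooth affine variety over $\overline{\mathbb F}_p$ with \'etale coordinates $z_1,\dots,z_n$, and let $W\subset\oc(U)$ be a finite-dimensional subspace. For $y\in U$ write $x_i=z_i-z_i(y)$. Suppose that for general $y$ there is $g\in W$ with
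$$
g\equiv(x_1\cdots x_n)^{q-1}\bmod\mf_y^{[q]},\qquad x_1g,\dots,x_ng\in W .
$$
Then for general $y$, the products of $s+1$ elements of $W$ span $\oc_U/(\mf_y^{s+1})^{[q]}$.
\end{lem}

\begin{proof}
Let $K$ be the function field of $U$, and write $\mathfrak n=\mf_y^{[q]}$.

We first show that $W$ spans $K$ over $K^q$. Otherwise a nonzero $\oc_U^q$-linear map $\phi:\oc_U\to\oc_U^q$ kills $W$. The sheaf of all such maps is an invertible $\oc_U$-module, so $\phi$ generates it near a general point $y$. The linear form induced by $\phi$ on $\oc_U/\mathfrak n$ then generates the dual module of $\oc_U/\mathfrak n$, so it is nonzero on the socle. This contradicts $\phi(g)=0$. Consequently
\begin{equation}\label{zerojets}
W\to\oc_U/\mathfrak n\quad\text{is surjective for general }y.
\end{equation}

Next we show that $W\cap\mathfrak n$ generates $\mathfrak n/\mathfrak n^2$ for general $y$. This module is free over $\oc_U/\mathfrak n$, with basis $x_1^q,\dots,x_n^q$. Let $w_1,\dots,w_N$ be a basis of $W$. The vectors $a\in K^N$ with $\sum_la_l^qw_l=0$ form a $K$-vector space of dimension $N-q^n$. Choose a basis $(a^\mu)$ of it, and put
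$$
\beta_i^\mu=\sum_l\Big(\frac{\partial a_l^\mu}{\partial z_i}\Big)^qw_l\in K .
$$
For general $y$, the elements $w^\mu=\sum_la_l^\mu(y)^qw_l$ of $W$ are linearly independent, and
$$
w^\mu=-\sum_l\big(a_l^\mu-a_l^\mu(y)\big)^qw_l\equiv-\sum_i\beta_i^\mu x_i^q\mod\mathfrak n^2 .
$$
By \eqref{zerojets}, $W\cap\mathfrak n$ has dimension $N-q^n$, so the $w^\mu$ form a basis of it. If the matrix $(\beta_i^\mu)$ has rank $n$, the assertion follows.

If not, there is a nonzero $\xi\in K^n$ with $\sum_i\xi_i\beta_i^\mu=0$ for all $\mu$. For general $y$, consider the $\oc_U$-linear map $\psi:\mathfrak n/\mathfrak n^2\to\oc_U/\mathfrak n$ with $\psi(x_i^q)=\xi_i$. It kills $W\cap\mathfrak n$. Write $g=(x_1\cdots x_n)^{q-1}+g_1$ with $g_1\in\mathfrak n$. Since $x_ig\in W\cap\mathfrak n$,
$$
0=\psi(x_ig)=\xi_i\prod_{j\neq i}x_j^{q-1}+x_i\psi(g_1).
$$
Reducing modulo $x_i$ gives $\xi_i(y)=0$. This holds for all $i$ and general $y$, which contradicts $\xi\neq0$.

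By \eqref{zerojets}, $W$ contains an element $w_0\equiv1\bmod\mathfrak n$. For $0\leq j\leq s$, the products in $w_0^{s-j}\cdot W\cdot(W\cap\mathfrak n)^j$ span $\mathfrak n^j/\mathfrak n^{j+1}$. Since $\mathfrak n^{s+1}=(\mf_y^{s+1})^{[q]}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Fsep}]
Fix a very ample divisor $H$ and a model of $(Y,C,M,H)$ over a ring $R$. Given $q$, let $m$ be the largest integer less than $q$ for which $mC$ and $mM$ are integral. Then $q-m$ is bounded.

\medskip

\emph{Step 1: one point.} Take $y\in Y(\cb)$ generic over a field containing $R$. There are a rational $t<1$ and an effective $D\sim_\qb tC$ which is lc at $y$ and has an lc place $E$ with center $\{y\}$. Write $aD=\dv(\sigma)$ with $\sigma\in H^0(Y,atC)$, so that $\lct_y(\sigma)=1/a$.

Choose a rational $\eta>0$ with $(1-t)C-\eta H$ ample, and a rational $0<\delta<\frac12$ with $2\delta\ld(\ord_E)\leq\eta$. Choose a positive integer $N$ such that $u=(1-2\delta)N/a$ and $w=\eta N$ are integers. The ideal $\af=\sigma^u\mf_y^w$ satisfies $\ord_E(\af)\geq N\ld(\ord_E)$, so $\lct_y(\af)\leq1/N$. Put $j=\lfloor q/N\rfloor+1$. By Theorem \ref{HY}, applied to $\af$ and to $(\sigma)$,
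\begin{equation}\label{twoest}
\sigma^{uj}\mf_y^{wj}\subset\mf_y^{[q]},\qquad\sigma^{uj}\notin\mf_y^{[q]}
\end{equation}
for almost all reductions of $(Y,y,\sigma)$ and all $q\geq a(u+1)/\delta$.

More precisely, \eqref{twoest} holds for all reductions of a model over some finitely generated ring $R'\supset R$. Since $y$ is generic, the morphism $\Spec R'\to Y_R$ defined by $y$ is dominant, so its image contains a dense open set. Hence, for almost all reductions of $Y_R$, \emph{every} point $y$ in a dense open set admits a section $\sigma\in H^0(Y,atC)$ satisfying \eqref{twoest}. Fix such a reduction.

Choose sections $h_0,\dots,h_n$ of $H$ such that the $z_i=h_i/h_0$ are \'etale coordinates on a dense open set. For general $y$ put $x_i=z_i-z_i(y)$. Let $x^\alpha$ be a monomial of largest degree with $x^\alpha\sigma^{uj}\notin\mf_y^{[q]}$. By \eqref{twoest} it exists, and $|\alpha|<wj$. By maximality, $g=x^\alpha\sigma^{uj}$ spans the socle of $\oc_Y/\mf_y^{[q]}$. The germs $g,x_1g,\dots,x_ng$ come from global sections of $ujatC+wjH$.

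The divisor $mC-ujatC-wjH$ differs from $q\big((1-(1-2\delta)t)C-\eta H\big)$ by a bounded combination of $C$ and $H$. So it is globally generated for large $q$. We multiply $g,x_1g,\dots,x_ng$ by one of its sections that does not vanish at $y$, and rescale. This shows that $W=H^0(Y,mC)$, trivialized on an affine open set, satisfies the hypothesis of Lemma \ref{socle}. Thus, for large $q$ and general $y$,
\begin{equation}\label{onepoint}
H^0\big(Y,(s+1)mC\big)\to\oc_Y/(\mf_y^{s+1})^{[q]}\quad\text{is surjective.}
\end{equation}

\emph{Step 2: several points.} The ideal $(\mf_y^{s+1})^{[q]}$ has colength $\binom{n+s}{n}q^n$. By \eqref{CM} and asymptotic Riemann-Roch, we can fix $q$ so large that \eqref{onepoint} holds and
$$
h^0(Y,mM)>(r-1)\binom{n+s}{n}q^n .
$$
Fix $i$. For any choice of the points $y_l$ with $l\neq i$, some nonzero section $\tau_i$ of $mM$ lies in all the ideals $(\mf_{y_l}^{s+1})^{[q]}$, $l\neq i$. It does not vanish at a general point $y_i$. So the tuples $(y_1,\dots,y_r)$ for which there is such a $\tau_i$ with $\tau_i(y_i)\neq0$ form a dense constructible subset of $Y^r$.

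Choose distinct points which satisfy this condition for every $i$, and at each of which \eqref{onepoint} holds. The subspace $\tau_i\cdot H^0(Y,(s+1)mC)$ of $H^0(Y,mB)$ maps onto the summand of $\oc_Y/I^{[q]}$ supported at $y_i$, and to zero in the other summands. This proves the surjectivity for one pair $(q,m)$.

\medskip

\emph{Step 3: iteration.} Suppose that the surjectivity also holds for $(q',m')$. Let $\oc$ be the semilocal ring of $Y$ at $y_1,\dots,y_r$, and trivialize the integral multiples of $B$ compatibly over it. By Nakayama's lemma, $H^0(Y,mB)$ generates $\oc$ as an $\oc^q$-module. So every $h\in\oc$ can be written $h=\sum w_lh_l^q$ with $w_l\in H^0(Y,mB)$ and $h_l\in\oc$.

Choose $w_l'\in H^0(Y,m'B)$ congruent to $h_l$ modulo $I^{[q']}$. Then $h\equiv\sum w_l(w_l')^q$ modulo $I^{[qq']}$. Hence the surjectivity holds for $(qq',m+qm')$, and $m+qm'<qq'$. By induction it holds for every power of $q$.
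\end{proof}

\section{\sc On Interpolation for Direct Images}\label{direct}

\subsection{The Case of Hodge Bundles}
The next proof follows Arapura's argument in \cite{Ara19}, which goes back to Deligne and Illusie, with an ideal sheaf in the role of the positive vector bundle. For related uses of Frobenius positivity, see \cite{Ara04,Sun26}.

\begin{prop}\label{van}
Let $Y$ and $B$ be as in Section \ref{frobenius}. Let $g:Y'\to Y$ be a finite surjective morphism with $Y'$ smooth, and let $A'$ be a Cartier divisor on $Y'$ with $A'-g^*B$ ample. Let $E=\bigoplus_{b\leq d}E^b$ be a Higgs bundle of Hodge type on an snc pair $(Y',\Sigma')$. Then
$$
g_*\big(E^d\otimes\omega_{Y'}(A')\big)
$$
generates $s$-jets at $r$ general points.
\end{prop}

\begin{proof}
Take a model over a ring $R$ smooth over $\mathbb Z$. After localizing $R$, we may assume that the sheaf in the statement is locally free, that its $H^0$ commutes with base change, and that the ample divisors stay ample. We may also assume that Proposition \ref{Fsep} and Theorem \ref{flow} apply to every reduction; for the latter one uses the openness of semistability, as in \cite[\S2]{Ara19}.

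Surjectivity of the evaluation map is an open condition on the irreducible $R$-scheme of $r$-tuples of distinct points. It is therefore enough to check it for one reduction and one tuple. We take the tuple of Proposition \ref{Fsep}, and put $J=I\cdot\oc_{Y'}$.

For a Higgs bundle $E'$, write $\mathscr K(E')=\DR(E')\otimes\oc_{Y'}(-\Sigma')$. The grading of $E$ splits $\mathscr K(E)$ into a direct sum of complexes, one of which is $E^d\otimes\omega_{Y'}$ placed in degree $n$. So it suffices to prove
\begin{equation}\label{goal}
\mathbb H^{n+1}\big(Y',\mathscr K(E)\otimes J(A')\big)=0 ,
\end{equation}
since this gives $H^1(Y',E^d\otimes\omega_{Y'}\otimes J(A'))=0$.

Let $E_j$ and $V_j$ be given by Theorem \ref{flow}, with $E_0=E$. As the residues of $V_j$ are nilpotent, the inclusion $\DR(V_j)\subset\DR(V_j((p-1)\Sigma'))$ is a quasi-isomorphism \cite[Lemma 4.2]{Ara19}. Apply ${\rm Fr}_*$ and twist by $\oc_{Y'}(-\Sigma')$. This gives
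$$
\mathscr K(E_j)\simeq{\rm Fr}_*\DR\big(V_j(-\Sigma')\big).
$$
Both sides are bounded complexes of locally free sheaves, so we may tensor them with any coherent sheaf $\nc$. By the projection formula, the right side becomes ${\rm Fr}_*\DR(V_j(-\Sigma')\otimes{\rm Fr}^*\nc)$, where ${\rm Fr}^*\nc$ carries its canonical connection.

The filtration of $V_j$ has locally free quotients. It induces a filtration of this de Rham complex with graded complex $\mathscr K(E_{j+1})\otimes{\rm Fr}^*\nc$. Therefore
$$
\dim\mathbb H^{n+1}\big(\mathscr K(E_j)\otimes\nc\big)\leq\dim\mathbb H^{n+1}\big(\mathscr K(E_{j+1})\otimes{\rm Fr}^*\nc\big).
$$
Since Frobenius is flat, its $e$-th iterate pulls $J(A')$ back to $J^{[q]}(qA')$, where $q=p^e$. The complexes $\mathscr K(E_e)$ lie in degrees at most $n$, and only finitely many vector bundles occur among their terms. So \eqref{goal} follows if, for each vector bundle $\gc$ on $Y'$,
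\begin{equation}\label{Fample}
H^i\big(Y',\gc\otimes J^{[q]}(qA')\big)=0\qquad(i>0)
\end{equation}
for all sufficiently large $q$ among those given by Proposition \ref{Fsep}.

The divisor $A'$ is ample and $\oc_{Y'}/J^{[q]}$ has finite support. By Serre vanishing, \eqref{Fample} reduces to the surjectivity of
\begin{equation}\label{onto}
H^0\big(Y',\gc(qA')\big)\to\gc(qA')\otimes\oc_{Y'}/J^{[q]} .
\end{equation}
With $m<q$ as in Proposition \ref{Fsep}, consider the Cartier divisor
$$
G=qA'-g^*(mB)=q(A'-g^*B)+(q-m)g^*B .
$$
For large $q$, Fujita vanishing gives $H^1(Y',\gc\otimes J(G))=0$. By Nakayama's lemma, the global sections of $\gc(G)$ then generate the $\oc_Y$-module $g_*(\gc(G))$ at $y_1,\dots,y_r$. Their products with the sections of $mB$, which span $\oc_Y/I^{[q]}$, span the target of \eqref{onto}.
\end{proof}

\subsection{The Case of Adjoint Bundles}

\begin{prop}\label{adjoint}
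Let $f:X\to Y$ be a surjective morphism of smooth projective varieties. Let $A$ and $L$ be $\qb$-divisors on $Y$ satisfying \eqref{star}, with $L$ nef and big. Let $Q$ be a Cartier divisor with
$$
Q\sim_\qb K_X+\Theta+f^*A ,
$$
where $\Theta$ is effective and $(X,\Theta)$ is lc over a dense open subset of $Y$. Then $f_*\oc_X(Q)$ generates $s$-jets at $r$ general points.
\end{prop}

\begin{proof}
\emph{Step 1: a covering of $X$.} Fix a rational top form $\eta$ with divisor $K_X$, and write
$$
Q-K_X-\Theta-f^*A=\tfrac1N\dv(\phi)
$$
with $\phi\in\cb(X)^*$. Let $u$ be an $N$-th root of $\phi$. Let $X_1\to X$ be a smooth projective model of $\cb(X)(u)$ on which the crepant pull-back $\Theta_1$ of $\Theta$ has snc support. The horizontal components of $\Theta_1$ have coefficients at most $1$. Let $S_1$ be the sum of those with coefficient $1$. Choose a dense open set $Y^\circ\subset Y$ over which $X_1$ and all strata of $S_1$ are smooth.

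\medskip

\emph{Step 2: a covering of $Y$.} By continuity of the volume, \eqref{star} still holds with $c(L)$ replaced by some rational $t>c(L)$. We apply Fujita approximation to $A-(s+1)tL$, pass to a log resolution, and subtract a small exceptional divisor to restore ampleness. This gives a birational morphism $\nu:Y_1\to Y$ with $Y_1$ smooth, and a decomposition
$$
\nu^*A=(s+1)t\,\nu^*L+M_1+N_1 ,
$$
where $N_1$ is effective, $M_1$ is ample and $(M_1^n)>n!(r-1)\binom{n+s}{n}$. We can arrange that one snc divisor $\Sigma$ contains the exceptional locus, the preimage of $Y\setminus Y^\circ$, and the supports of $\nu^*A$ and $N_1$.

For a small rational $\delta>0$, put
$$
A_1=\nu^*A-N_1,\qquad C=t\,\nu^*L+\delta M_1,\qquad M=\big(1-(s+2)\delta\big)M_1 .
$$
Since $M_1$ is $\qb$-linearly equivalent to an effective divisor avoiding any given point, $c(C)\leq c(L)/t<1$. So $C$ and $M$ satisfy \eqref{CM}. With $B=(s+1)C+M$, the divisor $A_1-B=\delta M_1$ is ample.

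By Kawamata's covering lemma \cite[Proposition 4.1.12]{Laz04}, there is a finite surjective $g:Y'\to Y_1$, with $Y'$ smooth and $\Sigma'=g^{-1}(\Sigma)$ snc, whose ramification indices along $\Sigma'$ are as divisible as we wish. We choose them so that $A'=g^*A_1$ is integral, and so that the cohomology of the fibers of $X_1\setminus S_1$ acquires unipotent monodromy around $\Sigma'$.

The base change of $X_1$ to $Y'\setminus\Sigma'$ is smooth. Compactify one of its components to a smooth projective variety $X'$ with morphisms
$$
\pi:X'\to X,\qquad f':X'\to Y'.
$$
Let $S$ be the closure of the pull-back of $S_1$. We choose $X'$ so that $S+f'^{-1}(\Sigma')$ is snc. Then every stratum of $S$ dominates $Y'$. By Theorem \ref{hodge} and Proposition \ref{van}, the sheaf
$$
\nu_*g_*\big(f'_*\omega_{X'}(S)\otimes\oc_{Y'}(A')\big)=f_*\pi_*\,\omega_{X'}(S+f'^*A')
$$
generates $s$-jets at $r$ general points. It remains to map it generically onto $f_*\oc_X(Q)$.

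\medskip

\emph{Step 3: the trace.} Put $K_{X'}=\dv(\pi^*\eta)$, and define $\Theta'$ by $K_{X'}+\Theta'=\pi^*(K_X+\Theta)$. Over a dense open subset of $Y$, the variety $X'$ is \'etale over $X_1$. So the horizontal components of $\Theta'$ have coefficients at most $1$, and $S$ consists of those with coefficient $1$. Every rational top form on $X'$ is $\omega_h=hu\,\pi^*\eta$ for a unique $h\in\cb(X')$, and
\begin{equation}\label{divform}
\dv(\omega_h)=\dv(h)+\pi^*Q-\Theta'-\pi^*f^*A .
\end{equation}

Suppose that $\omega_h$ is a section of $\omega_{X'}(S+f'^*A')$ over the preimage of an open set $U\subset X$. Since $f'^*A'\leq\pi^*f^*A$, we have $\dv(h)+\pi^*Q\geq\Theta'-S$ there. Let $T\subset U$ be a prime divisor, and let $T'$ be a prime divisor dominating it, with ramification index $e$. If $T'\subset S$, its coefficient in $\Theta'-S$ is zero. Otherwise this coefficient is at least $1-e$, because $\Theta$ is effective. In both cases
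$$
\tfrac1e\ord_{T'}(h)>-\ord_T(Q)-1 .
$$
This holds for all $T'$ over $T$, so the integer $\ord_T(\Tr h)$ is at least $-\ord_T(Q)$. Thus $\omega_h\mapsto\Tr h$ defines a morphism
$$
\pi_*\,\omega_{X'}(S+f'^*A')\longrightarrow\oc_X(Q).
$$

Conversely, let $h\in\cb(X)$ be a section of $\oc_X(Q)$ on the generic fiber of $f$. By \eqref{divform}, $\dv(\omega_h)\geq-\Theta'$ along every horizontal divisor. As $\dv(\omega_h)$ is integral, $\dv(\omega_h)\geq-S$ along these divisors. The image of $\omega_h$ is $(\deg\pi)h$. So the morphism is generically surjective after applying $f_*$.
\end{proof}

\subsection{The Case of Pluricanonical Bundles}
We absorb $k-1$ copies of $K_{X/Y}+\Delta$ into the boundary, as in \cite{Vie83,PS14,DM19}.

\begin{proof}[Proof of Theorem \ref{A}]
We may assume that the direct image is nonzero. By flattening and resolution \cite[Lemma 7.3]{Vie83}, there are birational morphisms $\mu:X'\to X$ and $\nu:Y'\to Y$ from smooth projective varieties, and an induced morphism $f':X'\to Y'$, such that every prime divisor of $X'$ whose image in $Y'$ has codimension at least two is $\mu$-exceptional. We take $\mu$ to be also a log resolution of $(X,\Delta)$ and of the relative base ideal of $k(K_X+\Delta)$. Write
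$$
K_{X'}+\Delta'=\mu^*(K_X+\Delta)+F,\qquad P=k(K_{X'/Y'}+\Delta'),
$$
with $\Delta'$ and $F$ effective and without common components. Then $(X',\Delta')$ is lc, $F$ is $\mu$-exceptional, and $P$ is Cartier. Over a dense open subset of $Y'$, the image of $f'^*f'_*\oc_{X'}(P)\to\oc_{X'}(P)$ is $\oc_{X'}(P-E)$. Here $E$ is effective and horizontal, and $E+\Delta'$ has snc support.

Let $H$ be an ample Cartier divisor on $Y'$. Choose $a$ so large that
$$
A_a=\nu^*A-\tfrac{k-1}{ka}H
$$
satisfies \eqref{star} with respect to $\nu^*L$. Let $b$ be given by Theorem \ref{wp} for $f'$. The sheaf $f'_*\oc_{X'}(P)$ is locally free outside a subset of codimension at least two.The sections in Theorem \ref{wp} therefore define a linear subsystem of $|abP+bf'^*H+G|$, for some effective divisor $G$ lying over that subset. In particular $G$ is $\mu$-exceptional. Over a dense open subset of $Y'$, this subsystem is $abE$ plus a free system. Let $\Lambda$ be a general member.

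Let $E'$ be the smallest effective integral divisor such that $\Delta'+\frac{k-1}{k}E-E'$ has coefficients at most $1$. These coefficients are then nonnegative, and $E'\leq E$. Put
$$
\Theta=\Delta'+\frac{k-1}{kab}\Lambda+\Big(1-\frac{k-1}{kab}\Big)G-E',\qquad Q=P+f'^*(K_{Y'}+\nu^*A)+G-E' .
$$
The divisor $\Theta$ is effective. By Bertini's theorem, $(X',\Theta)$ is lc over a dense open subset of $Y'$. From $P+f'^*K_{Y'}=K_{X'}+\Delta'+\frac{k-1}{k}P$ we get
$$
Q\sim_\qb K_{X'}+\Theta+f'^*A_a .
$$
By Proposition \ref{adjoint}, $f'_*\oc_{X'}(Q)$ generates $s$-jets at $r$ general points.

Since $K_{Y'/Y}$ is effective,
$$
Q\leq\mu^*\big(k(K_{X/Y}+\Delta)+f^*(K_Y+A)\big)+kF+G ,
$$
and $kF+G$ is $\mu$-exceptional. We obtain an inclusion
$$
\nu_*f'_*\oc_{X'}(Q)\subset f_*\oc_X\big(k(K_{X/Y}+\Delta)\big)\otimes\oc_Y(K_Y+A).
$$
It is generically an equality because $E'\leq E$, and the theorem follows.
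\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Replace $Y$ by a resolution, and $(X,\Delta)$ by a log resolution $(X',\Delta')$ mapping to it, with $\Delta'$ as in the previous proof. We may thus assume that $Y$ is smooth. Put $c=c(L)$.

Theorem \ref{A}, with $f={\rm id}$, $r=1$ and $s=0$, shows that $K_Y+(\lfloor c\rfloor+1)L$ has a nonzero section. So $K_Y+\tau L$ is pseudo-effective, where $\tau=\lfloor c\rfloor+1$ in case (a) and $\tau=0$ in case (b). Take
$$
A=(k-1)K_Y+lL=(k-1)(K_Y+\tau L)+\big(l-(k-1)\tau\big)L .
$$
The sheaf in Theorem \ref{A} is then $f_*\oc_X(k(K_X+\Delta))\otimes L^l$. Adding a pseudo-effective class does not decrease the volume, so \eqref{star} holds as soon as
\begin{equation}\label{refined}
l>(k-1)\tau+(s+1)c+\vartheta .
\end{equation}
By Theorem \ref{B} we have $c\leq n$, and both bounds follow.
\end{proof}

\begin{rem}
If $Y$ is smooth and $L$ is ample, then $c\leq n/\epsilon(L,y)$ for very general $y$. So the case $r=1$, $s=0$ of \eqref{refined} also contains the generic form of \cite[Theorem A]{Den21}, extended to lc pairs. Unlike that theorem, our argument does not identify the open set where generation holds.
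\end{rem}

\begin{proof}[Proof of Corollary \ref{D}]
Take $L=K_Y$, $A=(k-1)K_Y$, $s=0$ and $r=\lceil(k-n-1)^n(K_Y^n)/n!\rceil$. By Theorem \ref{B}, condition \eqref{star} holds. So $f_*\oc_X(k(K_X+\Delta))$, which has rank $h^0(F,k(K_F+\Delta|_F))$, is generated simultaneously at $r$ general points.
\end{proof}

\section{\sc On the Optimality of the Bounds}\label{optimal}

In the following examples $f$ is the identity and $\Delta=0$.

\begin{example}\label{cube}
Let $Y=(\pb^1)^n$ and $L=\oc(1,\dots,1)$. The $n$ coordinate divisors through a point show that $c(L)\leq1$. For $A=\oc(a_1+1,\dots,a_n+1)$ with all $a_i\geq1$,
$$
\frac{\vol(A-L)}{n!}=a_1\cdots a_n=h^0(Y,K_Y+A).
$$
So Theorem \ref{A} gives generation at $h^0(Y,K_Y+A)$ general points, which is the largest possible number. In particular $c(L)=1$, and the inequality in \eqref{star} has to be strict.
\end{example}

\begin{example}
Let $Y$ be any smooth projective variety and $L$ any nef and big line bundle. Fix $k$ and $s$. If $kK_Y+lL$ generates $s$-jets at $r$ points, then
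$$
r\binom{n+s}{n}\leq h^0(Y,kK_Y+lL)=\frac{(L^n)}{n!}\,l^n+O(l^{n-1}).
$$
Thus $l\geq\vartheta-O(1)$ as $r\to\infty$. On every base, the bounds of Theorem \ref{C} are therefore optimal up to an additive term independent of $r$.
\end{example}

\begin{example}\label{proj}
Let $(Y,L)=(\pb^n,\oc(1))$ and $l=k(n+1)+j$. Generation at $r$ points requires $j\geq0$, so Theorem \ref{C}(a) is optimal for $r=1$ and $s=0$. It also requires
$$
n!\,r\leq(j+1)\cdots(j+n)\leq\Big(j+\frac{n+1}{2}\Big)^n .
$$
For $s=0$ and every $r$, one must therefore have $l>k(n+1)-1+\vartheta-\frac{n-1}{2}$.
\end{example}

\begin{rem}
Example \ref{proj} suggests that the twist $l=k(n+1)+j$ always gives generation at $\binom{n+j}{n}$ general points. We prove this for $j=0$. For $j>0$ we do not: by the last displayed inequality, Theorem \ref{C} gives that many points after increasing $l$ by $\lfloor n/2\rfloor$. We also do not know whether the term $ns$ in Theorem \ref{C} can be replaced by $s$. Already for $f={\rm id}$ and $r=1$, this would imply the Ein-Lazarsfeld conjecture.
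\end{rem}

\end{document}
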